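\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homop}{\mathrm{Hom}_{\mathrm{op}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\EExt}{\mathbb{E}\mathrm{xt}}
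\newcommand{\Toplex}{\mathrm{Top}_{\mathrm{lex}}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\Gl}{Gl}

\title{Classifying adjoint split extensions of toposes by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{18B25, 18G50}
\keywords{Artin glueing, topos, recollement, split extension, left-exact functor}

\begin{document}

\begin{abstract}
Faul, Manuell and Siqueira proved that the adjoint split extensions of elementary toposes are the Artin glueings, and that the category $\Ext(\cH,\cN)$ of such extensions is 2-naturally equivalent to $\Hom(\cH,\cN)\op$. We give a shorter proof. An extension is a recollement, and the finite-limit-preserving functors out of a recollement form another one, with the open and closed parts exchanged. One recognition lemma, applied twice, therefore classifies both the extensions and their morphisms.
\end{abstract}

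\maketitle

\section{Introduction}

A topos can be rebuilt from an open subtopos $\cH$, its closed complement $\cN$ and a finite-limit-preserving functor $F\colon\cH\to\cN$. This is the Artin glueing construction, which goes back to \cite{SGA4} for Grothendieck toposes and to \cite{Wraith} for elementary ones. Following work on frames \cite{FM}, Faul, Manuell and Siqueira \cite{FMS} interpreted it as the solution to an extension problem, with $F$ in the role of the action that defines a semidirect product.

Their theorem has three parts. The adjoint split extensions of $\cH$ by $\cN$ are, up to equivalence, the Artin glueings. They form a category $\Ext(\cH,\cN)$ which is equivalent to $\Hom(\cH,\cN)\op$. Finally, this equivalence is 2-natural when $\Ext$ is made functorial by pulling back cokernels and pushing out kernels. We give a shorter proof of all three parts (Theorems~\ref{thm:objects}, \ref{thm:equivalence} and~\ref{thm:natural}).

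The model is an argument about abelian groups. A split extension is a product, and $\Hom(-,X)$ turns it into another split extension, so it is also a coproduct. In our setting the first step is the standard lemma that a recollement is a glueing (Lemma~\ref{lem:recognition}). This lemma needs only finite limits. We may therefore apply it a second time to the category $\Hom(\cG,\cX)$ of functors out of the middle term $\cG$ of an extension, although that category need not be a topos.

In \cite{FMS}, a calculation in the internal logic expresses each object of $\cG$ as a pullback. Four separate diagram arguments then invert the comparison functor, construct the cokernel part of a morphism, determine the 2-morphisms and show that $\cG$ is a cocomma object (Theorem~3.17, Lemmas~4.3 and~4.4, and Proposition~4.7 there). Here the pullback and the first of these results are Lemma~\ref{lem:recognition}, and the other three are read off from the same lemma for $\Hom(\cG,\cX)$. We also let morphisms change the two ends of an extension. This leaves the proof of the classification unchanged, and it reduces the action of $\Ext$ on morphisms to a composition formula. From topos theory we use only textbook facts and Wraith's theorem that a glueing of toposes is a topos, all recalled in Section~\ref{sec:toposes}.

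Our contribution is this route to the theorem, and its ingredients have precedents. Recollements in the sense used here, and their recognition as glueings, are in Lurie \cite[\S A.8]{Lurie}; see also Shah \cite[\S 2]{Shah}. These sources also classify morphisms with varying ends. Their morphisms, however, commute with both reflectors, which morphisms of split extensions generally do not. That glueings are colimits as well as limits is folklore (see Rosebrugh and Wood \cite{RW} and Wood \cite{Wood}), and Christ, Dyckerhoff and Walde \cite{CDW} develop the analogy with direct sums in general. The closest precedent we know for our duality lemma is in Jasso \cite[\S 2.9]{Jasso}, where the universal property of a glueing of stable $\infty$-categories comes from a recollement of functor categories. From \cite{FMS} we keep the definitions, the subterminal object $K0$, the formulas relating morphisms to natural transformations, and the idea of obtaining morphisms and pushouts from the cocomma property. (For non-split extensions, see Niefield \cite{Niefield}.)

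\section{Background}

\subsection{2-categorical conventions}

A category is \emph{lex} if it has finite limits, and a functor is \emph{lex} if it preserves them. We write $\Hom(\cG,\cX)$ for the category of lex functors and natural transformations, passing to a larger universe if necessary. It is lex, with limits computed pointwise. Juxtaposition denotes composition of functors and whiskering, and $\circ$ denotes vertical composition.

Let $\Toplex$ be the 2-category of elementary toposes, lex functors and natural transformations. A functor is \emph{zero} if all its values are terminal. Consider $K\colon\cN\to\cG$ and $E\colon\cG\to\cH$ in $\Toplex$. We call $K$ a \emph{2-kernel} of $E$ if, for every topos $\cX$, composition with $K$ is an equivalence from $\Hom(\cX,\cN)$ onto the full subcategory of those $L\in\Hom(\cX,\cG)$ with $EL$ zero. Dually, $E$ is a \emph{2-cokernel} of $K$ if composition with $E$ is always an equivalence from $\Hom(\cH,\cX)$ onto the full subcategory of those $L\in\Hom(\cG,\cX)$ with $LK$ zero.

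A square of categories, commuting up to a given isomorphism, is a \emph{2-pullback} if the induced functor to the iso-comma category is an equivalence. An iso-comma category of lex functors has componentwise finite limits, so such a square in $\Toplex$ has the usual universal property there. A square in $\Toplex$ is a \emph{2-pushout} if every $\Hom(-,\cX)$ sends it to a 2-pullback. As in \cite{FMS}, 2-functors and 2-natural transformations may have invertible coherence data.

\subsection{Toposes and Artin glueings}\label{sec:toposes}

We use the following standard facts; see \cite[Part~A]{Johnstone}. Slices of a topos are toposes. In a topos $X\times0\cong0$, and $0\to X$ is monic. The union of two subobjects is their pushout over their intersection and is stable under pullback.

We also use the Lawvere--Tierney sheaf theorem \cite[\S\S A4.3--A4.4]{Johnstone}. Given a pullback-stable closure operator on subobjects in a topos $\cG$, call $X$ a \emph{sheaf} if $\cG(-,X)$ inverts the dense monomorphisms. Then the sheaves form a topos, their inclusion has a lex left adjoint, and a monomorphism is inverted by this adjoint exactly when it is dense.

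The \emph{Artin glueing} $\Gl(F)$ of a lex functor $F\colon\cH\to\cN$ between lex categories is the comma category $\cN\downarrow F$. Its objects are triples $(N,H,\ell\colon N\to FH)$, and a morphism to $(N',H',\ell')$ is a pair $(f,g)$ with $\ell'\circ f=Fg\circ\ell$. It has componentwise finite limits. The projections $\pi_1$ to $\cN$ and $\pi_2$ to $\cH$ have right adjoints
\[
\pi_{1*}N=(N,1,!),\qquad \pi_{2*}H=(FH,H,\id),
\]
with identity counits. If $\cH$ and $\cN$ are toposes, then so is $\Gl(F)$ \cite{Wraith}.

\section{Adjoint extensions}

\subsection{Recollements and their duals}

We begin with arbitrary lex categories, so that functor categories are included.

\begin{definition}[{\cite[Definition A.8.1]{Lurie}}]
A \emph{recollement} is a diagram of lex categories and lex functors
\[
\begin{tikzcd}[column sep=large]
\cN \ar[r,shift right,"K"'] & \cG \ar[l,shift right,"K^*"'] \ar[r,shift left,"E"] & \cH \ar[l,shift left,"E_*"]
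\end{tikzcd}
\]
with adjunctions $K^*\dashv K$ and $E\dashv E_*$ whose counits are invertible, such that $EK$ is zero and $K^*$ and $E$ jointly reflect isomorphisms.
\end{definition}

We write $\zeta,\delta$ for the unit and counit of $K^*\dashv K$, and $\theta,\epsilon$ for those of $E\dashv E_*$. By the triangle identities, $K^*\zeta$ and $E\theta$ are invertible. We put
\[
F=K^*E_*\colon\cH\to\cN,\qquad \lambda=\zeta E_*\colon E_*\to KF,
\]
and call $F$ the \emph{glueing functor}.

\begin{example}\label{ex:glueing}
For any lex $F\colon\cH\to\cN$, the adjunctions $\pi_1\dashv\pi_{1*}$ and $\pi_2\dashv\pi_{2*}$ make $\Gl(F)$ the middle term of a recollement $\Gamma F$, whose glueing functor is $F$.
\end{example}

The recognition lemma says that there are essentially no other examples.

\begin{lemma}\label{lem:recognition}
The following hold in any recollement.
\begin{enumerate}[(i)]
\item $K$ is an equivalence onto the full subcategory of objects $G$ with $EG$ terminal, and the restriction of $K^*$ is an inverse.
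\item The functor $\Phi\colon\cG\to\Gl(F)$ given by $\Phi G=(K^*G,EG,K^*\theta_G)$ is an equivalence. An inverse is $R(N,H,\ell)=KN\times_{KFH}E_*H$, the pullback of $K\ell$ and $\lambda_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $EG$ is terminal, then both $K^*$ and $E$ invert $\zeta_G\colon G\to KK^*G$, so $\zeta_G$ is invertible.

(ii) A map $G\to R(N,H,\ell)$ is a pair $u\colon G\to KN$, $v\colon G\to E_*H$ with $K\ell\circ u=\lambda_H\circ v$. Let $f\colon K^*G\to N$ and $g\colon EG\to H$ be the transposes of $u$ and $v$. The equation transposes to $\ell\circ f=K^*v$, and $K^*v=Fg\circ K^*\theta_G$. So it says that $(f,g)$ is a map $\Phi G\to(N,H,\ell)$, and we have $\Phi\dashv R$.

The counit consists of the transposes $\delta_N\circ K^*\pr_1$ and $\epsilon_H\circ E\pr_2$ of the projections. Now $\pr_1$ is a pullback of $\lambda_H$, which $K^*$ inverts, and $\pr_2$ is a pullback of $K\ell$, which $E$ inverts. As $K^*$ and $E$ are lex, the counit is invertible. By a triangle identity $\Phi$ inverts the unit. Since $\Phi$ reflects isomorphisms, the unit is invertible too.
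\end{proof}

Fix a lex category $\cX$. We write $\widehat{\cG}=\Hom(\cG,\cX)$, and $\widehat{M}$ for precomposition with a lex functor $M$.

\begin{lemma}\label{lem:duality}
For any recollement, the diagram
\[
\begin{tikzcd}[column sep=large]
\widehat{\cH} \ar[r,shift right,"\widehat{E}"'] & \widehat{\cG} \ar[l,shift right,"\widehat{E_*}"'] \ar[r,shift left,"\widehat{K}"] & \widehat{\cN} \ar[l,shift left,"\widehat{K^*}"]
\end{tikzcd}
\]
is a recollement with glueing functor $\widehat{F}$.
\end{lemma}

\begin{proof}
The four functors are lex because limits are pointwise. Whiskering the given units and counits produces adjunctions $\widehat{E_*}\dashv\widehat{E}$ and $\widehat{K}\dashv\widehat{K^*}$, with units $L\theta$ and $L\zeta$ at $L\in\widehat{\cG}$ and with invertible counits. The composite $\widehat{K}\widehat{E}=\widehat{EK}$ is zero, and $\widehat{E_*}\widehat{K^*}=\widehat{F}$.

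Suppose that $\omega\colon L\to L'$ is invertible at all objects of the forms $KN$ and $E_*H$. Every object $G\cong R\Phi G$ is a pullback of such objects, and $L$ and $L'$ preserve pullbacks. Hence $\omega$ is invertible.
\end{proof}

For this new recollement, Lemma~\ref{lem:recognition} reads as follows.

\begin{corollary}\label{cor:dual}
The following hold for any recollement and any lex category $\cX$.
\begin{enumerate}[(i)]
\item $\widehat{E}$ is an equivalence from $\Hom(\cH,\cX)$ onto the full subcategory of those $L\in\Hom(\cG,\cX)$ with $LK$ zero, and $L\mapsto LE_*$ is an inverse.
\item The functor $\Hom(\cG,\cX)\to\Gl(\widehat{F})$ given by $L\mapsto(LE_*,LK,L\lambda)$ is an equivalence.
\end{enumerate}
\end{corollary}

\subsection{Adjoint extensions as recollements}

We now return to toposes.

\begin{definition}[{\cite[Definition 3.10]{FMS}}]
An \emph{adjoint split extension} of $\cH$ by $\cN$, or simply an \emph{extension}, consists of $K\colon\cN\to\cG$ and $E\colon\cG\to\cH$ in $\Toplex$ and an adjunction $E\dashv E_*$ with invertible counit $\epsilon$, such that $K$ is a 2-kernel of $E$ and $E$ is a 2-cokernel of $K$.
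\end{definition}

\begin{theorem}\label{thm:objects}
Data $(K,E,E_*,\epsilon)$ in $\Toplex$ form an extension if and only if $K$ has a left adjoint completing them to a recollement. In particular, $\Gamma F$ is an extension for every $F$ in $\Toplex$, and for every extension $\Phi\colon\cG\to\Gl(K^*E_*)$ is an equivalence.
\end{theorem}

\begin{proof}
In a recollement of toposes, $K$ is a 2-kernel of $E$ by Lemma~\ref{lem:recognition}(i), and $E$ is a 2-cokernel of $K$ by Corollary~\ref{cor:dual}(i).

Conversely, take an extension and put $U=K0$. This is subterminal, and $KN\times U\cong K(N\times0)\cong U$. The lex functor $-\times U\colon\cG\to\cG/U$ therefore has zero composite with $K$, so it factors through $E$ up to isomorphism. Together with the fact that $EU$ is terminal, this shows that
\begin{equation}\label{eq:kernel}
EX\text{ is terminal}\iff X\times U\to U\text{ is invertible}.
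\end{equation}
The right-hand condition says that $\cG(Y,X)$ is a singleton whenever $Y$ has a map to $U$.

We claim that these $X$ are the sheaves for the closure operator sending a subobject $M\le Y$ to $M\cup(Y\times U)$. If $Y$ has a map to $U$, then $0\to Y$ is dense, so every sheaf satisfies the condition. In the other direction, if $M\le Y$ is dense, then $Y$ is the pushout of $M$ and $Y\times U$ over $M\times U$. For $X$ as in \eqref{eq:kernel}, $\cG(-,X)$ sends the last two objects to singletons, so $\cG(Y,X)\to\cG(M,X)$ is bijective. This proves the claim.

Thus the inclusion of the topos of sheaves is a 2-kernel of $E$, and is equivalent to $K$. It follows that $K$ is fully faithful and has a lex left adjoint $K^*$.

Finally, suppose that $K^*$ and $E$ both invert $m\colon M\to Y$. If $m$ is monic, then it is dense because $K^*$ inverts it. It also contains $Y\times U$, because $-\times U$ factors through $E$. Hence $m$ is invertible. For general $m$, this case applies to the diagonal $M\to M\times_YM$ and shows that $m$ is monic.
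\end{proof}

We choose $K^*$ for each extension $A$, taking $\pi_1$ when $A=\Gamma F$, and write $F_A$ for the glueing functor. That $\Phi$ is an equivalence \emph{of extensions} will be part of Theorem~\ref{thm:equivalence}.

\section{The category of extensions}

\subsection{Morphisms and their invariants}

Let $A$ be an extension of $\cH$ by $\cN$ and $A'$ an extension of $\cH'$ by $\cN'$. We use primes for the data of $A'$. Let $T\colon\cH\to\cH'$ and $S\colon\cN\to\cN'$ be lex.

\begin{definition}\label{def:morphism}
A \emph{morphism $A\to A'$ over $(T,S)$} is a lex functor $\Psi\colon\cG\to\cG'$ with isomorphisms
\[
\alpha\colon K'S\to\Psi K,\qquad \beta\colon E'\Psi\to TE,\qquad \gamma\colon E'_*T\to\Psi E_*
\]
such that
\begin{equation}\label{eq:beta}
\epsilon'T=T\epsilon\circ\beta E_*\circ E'\gamma.
\end{equation}
A \emph{2-morphism} between two of these is a natural transformation $\omega\colon\Psi_1\to\Psi_2$ with
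\[
\alpha_2=\omega K\circ\alpha_1,\qquad \gamma_2=\omega E_*\circ\gamma_1,\qquad \beta_1=\beta_2\circ E'\omega.
\]
\end{definition}

Morphisms compose by pasting their isomorphisms. Those over $(\Id,\Id)$ are the morphisms of \cite[Definition 4.1]{FMS}, and they give a 2-category $\EExt(\cH,\cN)$. The category $\Ext(\cH,\cN)$ is obtained from it by identifying isomorphic morphisms.

\begin{lemma}\label{lem:beta}
Given a lex functor $\Psi$ and isomorphisms $\alpha$ and $\gamma$ as above, exactly one natural transformation $\beta$ satisfies \eqref{eq:beta}, and it is invertible. The third condition on a 2-morphism follows from the second.
\end{lemma}

\begin{proof}
Both $E'\Psi K\cong E'K'S$ and $TEK$ are zero. By Corollary~\ref{cor:dual}(i), each transformation $E'\Psi E_*\to TEE_*$ is $\beta E_*$ for a unique $\beta$, which is invertible if $\beta E_*$ is. Equation \eqref{eq:beta} prescribes an invertible value for $\beta E_*$. Lastly, if $\gamma_2=\omega E_*\circ\gamma_1$, then $\beta_2\circ E'\omega$ satisfies the equation that determines $\beta_1$.
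\end{proof}

Define the \emph{invariant} $\psi\colon F'T\to SF$ of a morphism to be the transpose under $K'^*\dashv K'$ of
\begin{equation}\label{eq:invariant}
\overline{\psi}=\alpha^{-1}F\circ\Psi\lambda\circ\gamma\colon E'_*T\to K'SF.
\end{equation}
Thus $\overline{\psi}=K'\psi\circ\lambda'T$. An identity morphism has identity invariant.

\begin{proposition}\label{prop:classification}
Morphisms are classified by their invariants, as follows.
\begin{enumerate}[(i)]
\item Every $\psi\colon F'T\to SF$ is the invariant of a morphism $A\to A'$ over $(T,S)$.
\item There is a 2-morphism between two such morphisms if and only if their invariants are equal. It is then unique and invertible.
\item If $\Psi\colon A\to A'$ over $(T,S)$ and $\Psi'\colon A'\to A''$ over $(T',S')$ have invariants $\psi$ and $\psi'$, then $\Psi'\Psi$ has invariant $S'\psi\circ\psi'T$.
\end{enumerate}
\end{proposition}

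\begin{proof}
By Lemma~\ref{lem:beta} we may ignore $\beta$. Take $\cX=\cG'$ in Corollary~\ref{cor:dual}(ii). Each $\psi$ gives an object $X_\psi=(E'_*T,K'S,\overline{\psi})$ of $\Gl(\widehat{F})$, and \eqref{eq:invariant} says exactly that $(\gamma,\alpha)$ is an isomorphism
\[
X_\psi\longrightarrow(\Psi E_*,\Psi K,\Psi\lambda).
\]
So (i) is essential surjectivity.

By full faithfulness, these isomorphisms identify the natural transformations $\Psi_1\to\Psi_2$ with the maps $X_{\psi_1}\to X_{\psi_2}$. A transformation is a 2-morphism precisely when it corresponds to the pair $(\id,\id)$. This pair is a map in $\Gl(\widehat{F})$ precisely when $\psi_1=\psi_2$, and it is then invertible. This proves (ii).

For (iii), the transformation \eqref{eq:invariant} of the composite is
\[
\alpha'^{-1}SF\circ\Psi'\overline{\psi}\circ\gamma'T
=\alpha'^{-1}SF\circ\Psi'K'\psi\circ\Psi'\lambda'T\circ\gamma'T
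=K''S'\psi\circ\overline{\psi'}\,T,
\]
by naturality of $\alpha'$. Its transpose is $S'\psi\circ\psi'T$.
\end{proof}

Between glueings there is an explicit representative for each invariant.

\begin{example}\label{ex:explicit}
Given $\psi\colon F'T\to SF$, define a lex functor $\Psi\colon\Gl(F)\to\Gl(F')$ by pulling $S\ell$ back along $\psi_H$:
\[
\Psi(N,H,\ell)=(SN\times_{SFH}F'TH,\ TH,\ \pr_2).
\]
With $\alpha^{-1}=(\pr_1,!)$, $\beta=\id$ and $\gamma^{-1}=(\pr_2,\id)$, this is a morphism $\Gamma F\to\Gamma F'$ over $(T,S)$. Applying $\pi_1$ to \eqref{eq:invariant} shows that its invariant at $H$ is $\pr_1\circ\pr_2^{-1}=\psi_H$, where the projections are those of $SFH\times_{SFH}F'TH$.
\end{example}

\subsection{The equivalence of categories}

By Proposition~\ref{prop:classification}, sending $A$ to $F_A$ and a morphism to its invariant defines a functor
\[
\Delta\colon\Ext(\cH,\cN)\to\Hom(\cH,\cN)\op.
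\]
For $\psi\colon F'\to F$, let $\Gamma\psi\colon\Gamma F\to\Gamma F'$ be the morphism of Example~\ref{ex:explicit} over $(\Id,\Id)$.

\begin{theorem}\label{thm:equivalence}
The 2-category $\EExt(\cH,\cN)$ is equivalent to the category $\Ext(\cH,\cN)$, and $\Delta$ is an equivalence with inverse $\Gamma$. We have $\Delta\Gamma=\Id$. The comparison functors $\Phi$ are equivalences of extensions and form a natural isomorphism $\Phi\colon\Id\to\Gamma\Delta$ with $\Delta\Phi=\id$ and $\Phi\Gamma=\id$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:classification}(ii). By (i) and (ii) of that proposition, $\Delta$ is fully faithful. Since $\Delta\Gamma F=F$ and $\Delta\Gamma\psi=\psi$, it is an equivalence and $\Gamma$ is an inverse functor.

The isomorphisms $\alpha=(\delta^{-1},!)$, $\beta=\id$ and $\gamma=(\id,\epsilon^{-1})$ make $\Phi$ a morphism $\Phi_A\colon A\to\Gamma F_A$. Its invariant is $\delta F_A\circ K^*\zeta E_*=\id$. As $\Delta$ is fully faithful, the $\Phi_A$ are invertible in $\Ext(\cH,\cN)$, are natural in $A$, and are identities there when $A=\Gamma F$.
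\end{proof}

\section{The \texorpdfstring{$\Ext$}{Ext} functor}

From now on $T,T'\colon\cH'\to\cH$ and $S,S'\colon\cN\to\cN'$ are in $\Toplex$. For each extension $A$ of $\cH$ by $\cN$, Proposition~\ref{prop:classification} provides morphisms with identity invariants
\[
Q_A\colon\Gamma(F_AT)\to A\ \text{ over }(T,\Id),\qquad
P_A\colon A\to\Gamma(SF_A)\ \text{ over }(\Id,S).
\]
For $A=\Gamma F$, Example~\ref{ex:explicit} lets us take
\[
Q(N,H,\ell)=(N,TH,\ell),\qquad P(N,H,\ell)=(SN,H,S\ell).
\]

\begin{proposition}\label{prop:squares}
The left square below is a 2-pullback and the right square is a 2-pushout. They are filled by the isomorphisms $\beta$ of $Q_A$ and $\alpha$ of $P_A$ respectively.
\[
\begin{tikzcd}
\Gl(F_AT)\ar[r,"\pi_2"]\ar[d,"Q_A"'] & \cH'\ar[d,"T"]\\
\cG\ar[r,"E"'] & \cH
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\cN\ar[r,"K"]\ar[d,"S"'] & \cG\ar[d,"P_A"]\\
\cN'\ar[r,"\pi_{1*}"'] & \Gl(SF_A)
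\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Comparing invariants gives invertible 2-morphisms $\Phi_AQ_A\cong Q$ and $P_A\cong P\Phi_A$. Since $\Phi_A$ is an equivalence, we may assume that $A=\Gamma F$.

The left square is then a strict pullback, so the comparison functor to the iso-comma category is fully faithful. It is essentially surjective because any isomorphism $g\colon H\to TH'$ lifts to an isomorphism $(\id,g)\colon(N,H,\ell)\to(N,TH',Fg\circ\ell)$. This argument applies to arbitrary lex categories.

For the right square, we have $P\pi_{2*}=\pi_{2*}$, $P\pi_{1*}=\pi_{1*}S$ and $P\lambda=\lambda$, where the right-hand sides refer to $\Gamma(SF)$. Corollary~\ref{cor:dual}(ii) therefore identifies its image under $\Hom(-,\cX)$ with
\[
\begin{tikzcd}
\Gl(\widehat{F}\widehat{S})\ar[r,"\pi_2"]\ar[d,"Q"'] & \widehat{\cN'}\ar[d,"\widehat{S}"]\\
\Gl(\widehat{F})\ar[r,"\pi_2"'] & \widehat{\cN},
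\end{tikzcd}
\]
which is an instance of the left square.
\end{proof}

We can now state the rules by which $\Ext$ is made functorial in \cite[\S 5]{FMS}. Let $\tau\colon T\to T'$ and $\sigma\colon S\to S'$, and let $Q'$ and $P'$ be the analogues of $Q$ and $P$ for $T'$ and $S'$.
\begin{enumerate}[(a)]
\item $\Ext(T,\cN)$ sends $A$ to the 2-pullback $\Gamma(F_AT)$, and acts on morphisms through the universal property.
\item $\Ext(\cH,S)$ sends $A$ to the 2-pushout $\Gamma(SF_A)$, and acts on morphisms through the universal property.
\item For the component of $\Ext(\tau,\cN)$ at $\Gamma F$, lift $\tau\pi_2$ to a $\pi_2$-cartesian transformation $L\to Q'$. Then take the functor $\Gl(FT')\to\Gl(FT)$ induced by the cone $(L,\pi_2)$.
\item For the component of $\Ext(\cH,\sigma)$ at $\Gamma F$, lift $\sigma\pi_1$ to a $\pi_1$-cartesian transformation $L\to P'$. Then take the right adjoint of the functor $\Gl(SF)\to\Gl(S'F)$ induced by the cocone $(L,\pi_{1*})$.
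\end{enumerate}
We shall see that the functors in (c) and (d) have the form of Example~\ref{ex:explicit}. As in \cite{FMS}, they carry the isomorphisms $\alpha,\beta,\gamma$ given there, and the components at other extensions are obtained by transport along $\Phi$.

\begin{proposition}\label{prop:action}
If $\Psi\colon A\to B$ in $\Ext(\cH,\cN)$ has invariant $\psi$, then rules \textup{(a)} and \textup{(b)} send it to $\Gamma(\psi T)$ and $\Gamma(S\psi)$. Rules \textup{(c)} and \textup{(d)} give $\Gamma(F\tau)$ and $\Gamma(\sigma F)$.
\end{proposition}

\begin{proof}
(a) Let $\Xi\colon\Gamma(F_AT)\to\Gamma(F_BT)$ have invariant $\xi$. By Proposition~\ref{prop:classification}(iii), $Q_B\Xi$ has invariant $\xi$ and $\Psi Q_A$ has invariant $\psi T$. So there is a 2-morphism $Q_B\Xi\cong\Psi Q_A$ exactly when $\xi=\psi T$. Since it respects the isomorphisms $\beta$, it exhibits $\Xi$ as the map induced into the 2-pullback.

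(b) Similarly, for $\Xi\colon\Gamma(SF_A)\to\Gamma(SF_B)$ there is a 2-morphism $\Xi P_A\cong P_B\Psi$ exactly when $\xi=S\psi$. Since it respects the isomorphisms $\alpha$, it exhibits $\Xi$ as the map induced out of the 2-pushout.

(c) A map in a glueing is $\pi_2$-cartesian if its defining square is a pullback. The lifting of $\tau_H$ at $Q'(N,H,\ell)=(N,T'H,\ell)$ thus has domain
\[
L(N,H,\ell)=(N\times_{FT'H}FTH,\ TH,\ \pr_2).
\]
Hence $Q\,\Gamma(F\tau)=L$ and $\pi_2\,\Gamma(F\tau)=\pi_2$, so the induced functor is $\Gamma(F\tau)$.

(d) A map of the form $(f,\id)$ is $\pi_1$-cartesian. The lifting of $\sigma_N$ at $P'(N,H,\ell)=(S'N,H,S'\ell)$ thus has domain
\[
L(N,H,\ell)=(SN,H,S'\ell\circ\sigma_N)=(SN,H,\sigma_{FH}\circ S\ell).
\]
Define $C\colon\Gl(SF)\to\Gl(S'F)$ by $C(N',H,k)=(N',H,\sigma_{FH}\circ k)$. Then $CP=L$ and $C\pi_{1*}=\pi_{1*}$, so $C$ is the induced functor. It is composition with $\sigma F$, so its right adjoint is pullback along $\sigma F$, which is $\Gamma(\sigma F)$.
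\end{proof}

Put $\Ext(T,S)=\Ext(T,\cN')\,\Ext(\cH,S)$, and let $\Ext(\tau,\sigma)$ be the corresponding horizontal composite. Let $\Homop$ be the strict 2-functor which sends $(\cH,\cN)$ to $\Hom(\cH,\cN)\op$ and $(T,S)$ to $F\mapsto SFT$, and which acts on 2-morphisms by horizontal composition.

\begin{theorem}\label{thm:natural}
With identity compositors and with unitors $\Phi$, these assignments form a 2-functor
\[
\Ext\colon\Toplex^{\mathrm{co\,op}}\times\Toplex^{\mathrm{co}}\to\Cat.
\]
The functors $\Gamma$ and $\Delta$ are 2-natural equivalences between $\Homop$ and $\Ext$, and their naturality isomorphisms are identities.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:action} and the equation $\Delta\Gamma=\Id$ give
\[
\Ext(T,S)=\Gamma\,\Homop(T,S)\,\Delta,\qquad
\Ext(\tau,\sigma)=\Gamma\,\Homop(\tau,\sigma)\,\Delta.
\]
Hence $\Ext$ strictly preserves composition of 1-morphisms and both compositions of 2-morphisms. The unit axioms follow from $\Delta\Phi=\id$ and $\Phi\Gamma=\id$. The same formulas give
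\[
\Ext(T,S)\,\Gamma=\Gamma\,\Homop(T,S),\qquad
\Delta\,\Ext(T,S)=\Homop(T,S)\,\Delta,
\]
and likewise for $(\tau,\sigma)$. Compatibility with the compositors is trivial, and compatibility with the unitors is again $\Phi\Gamma=\id$ and $\Delta\Phi=\id$. The components are equivalences by Theorem~\ref{thm:equivalence}.
\end{proof}

\end{document}
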